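\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Rr}{\mathbb R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CI}{\mathcal I}
\newcommand{\CV}{\mathcal V}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\NTP}{\mathrm{NTP}_2}

\title{Dependent ordered modules and valued difference fields}
\author{Claude}
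\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
All ordered modules over a subring $R$ of $\Rr$ are dependent if and only if $R$ is a Pr\"ufer domain. Over any commutative ordered ring that is not Pr\"ufer, such as $\Zz[\sigma]$, ordered modules interpret all graphs. This answers a question of Chernikov and Hils. We deduce that the value group of a contractive valued difference field can interpret arithmetic, but is dependent whenever it is divisible.
\end{abstract}

\maketitle

\section{Introduction}
Modules are stable, by the Baur--Monk theorem, and ordered abelian groups are dependent (NIP), by a theorem of Gurevich and Schmitt \cite{GS}. Because of the latter, transfer theorems for dependence or $\NTP$ in henselian fields need no assumption on the value group. The Gurevich--Schmitt theorem has been refined several times. The strongly dependent ordered abelian groups were determined by Halevi and Hasson \cite{HH}, Farr\'e \cite{Fa}, and Dolich and Goodrick \cite{DG}, and the distal ones in \cite{ACGZ,Ok}.

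The value group of a valued \emph{difference} field carries an automorphism $\sigma$. In the isometric and contractive cases, and more generally in the multiplicative case of \cite{Pal}, it is an ordered module over an ordered quotient of $\Zz[\sigma,\sigma^{-1}]$. The $\NTP$ transfer theorem of Chernikov and Hils \cite{CH} therefore does make an assumption on the value group. Among their open problems \cite[Section 5]{CH} they ask whether ordered modules over an ordered ring are always dependent, the ring of main interest being $\Zz[\sigma]$. The positive results we know of concern the ring $\Zz$, or modules satisfying a divisibility or density assumption.

We show that the answer is negative, and that for subrings of $\Rr$ the dividing line is a classical one. All our rings are commutative, and an ordered ring is called \emph{bounded} if $\Zz$ is cofinal in it.

\begin{introtheorem}\label{I:main}
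Let $R$ be an ordered ring.
\begin{enumerate}
\item If $R$ is not a Pr\"ufer domain, then every graph is interpretable in some ordered $R$-module.
\item If $R$ is a Pr\"ufer domain, and is either a subring of $\Rr$ or a bounded $\Qq$-algebra, then every ordered $R$-module is dependent.
\end{enumerate}
\end{introtheorem}

Thus the Gurevich--Schmitt theorem extends to the ring of integers of a real number field, and to no other order in that field.

Our method comes from the computation of dp-rank in \cite{HH}. There the order is first removed, leaving a $1$-based group with predicates for convex subgroups. That reduct is understood through the sums and intersections of the groups $H+p^nG$, and the order is then put back. We isolate the property behind this computation: the convex subgroups and the subgroups $IM$, for $I$ a fractional ideal, generate a distributive lattice. Over a bounded Pr\"ufer ring this holds in every ordered module, and it lets us treat the convex subgroups one at a time. Unlike in \cite{HH}, the spines need not be finite.

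Part (1) is proved in Section \ref{S:wild}. Over a ring that is not Pr\"ufer, two distant convex subgroups can be definably tied to each other, and such ties can be placed at will. (Chains of subgroups are a known source of undecidability; see \cite{Sch}.) Part (2) is proved in Section \ref{S:qe}, by eliminating quantifiers relative to the chain of convex subgroups. The case $R=\Zz$ is quoted from \cite{GS}.

In Section \ref{S:fields} we turn to the value groups of multiplicative valued difference fields, for which we obtain a complete answer:

\begin{introtheorem}\label{I:diff}
Let $\rho$ be a positive element of an ordered field, and let $R=\Zz[\rho,\rho^{-1}]$.
\begin{enumerate}
\item If $\rho$ is algebraic over $\Qq$ and $R$ is integrally closed, then every ordered $R$-module is dependent. In all other cases every graph is interpretable in some ordered $R$-module.
\item For every $\rho$, an ordered $R$-module that is divisible as an abelian group is dependent.
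\end{enumerate}
\end{introtheorem}

Consequently, the assumption on the value group in the contractive transfer theorem of \cite{CH} cannot be omitted, but holds automatically when the field is algebraically closed. We do not decide the question for every ordered Pr\"ufer ring. The remaining cases are described at the end of the paper.

\section{Preliminaries and notation}\label{S:prelim}

\subsection{Ordered modules}
An \emph{ordered ring} $R$ is a non-zero commutative ring with a translation invariant linear order in which products of positive elements are positive. It is a domain, and $K$ denotes its ordered field of fractions. An element $r$ is \emph{infinitesimal} if $n|r|<1$ for all $n\in\mathbb N$.

An \emph{ordered $R$-module} is an $R$-module $M$ which is an ordered abelian group, and in which $rm>0$ whenever $r>0$ and $m>0$. Its language consists of $0,+,<$ and a function symbol for each scalar. Such a module is torsion-free, so it embeds in the ordered $K$-vector space $K\otimes_RM$.

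A domain $R$ is \emph{Pr\"ufer} if $R_P$ is a valuation ring for every maximal ideal $P$, or equivalently for every prime ideal $P$. A noetherian domain is Pr\"ufer exactly when it is integrally closed of dimension at most $1$.

\subsection{Examples}
\begin{example}
The ring of all real algebraic integers is Pr\"ufer, and so is the ring of integers of a real number field. The rings $\Zz[\sqrt5]$ and $\Zz[\pi]$ are not.
\end{example}

\begin{example}\label{E:contractive}
An automorphism $\sigma$ of an ordered abelian group $\Gamma$ is \emph{contractive} if $\sigma(\gamma)>n\gamma$ for all $\gamma>0$ and $n\in\mathbb N$. Order $\Zz[\sigma,\sigma^{-1}]$ by the sign of the leading coefficient. The ordered modules over this ring are exactly the ordered abelian groups with a contractive automorphism, and the two languages define the same sets.
\end{example}

\subsection{Lattices of subgroups}
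\begin{fact}[{\cite[Chapter III]{Bi}}]\label{F:birkhoff}
In a modular lattice, the sublattice generated by two chains is distributive.
\end{fact}

The next two lemmas are classical. The first is the Chinese remainder theorem, and the second is the counting argument from the Baur--Monk theorem.

\begin{lemma}\label{L:crt}
Let $A_1,\dots,A_n$ belong to a distributive lattice of subgroups of an abelian group. The cosets $t_i+A_i$ have a common point if and only if $t_i-t_j\in A_i+A_j$ for all $i,j$.
\end{lemma}
\begin{proof}
Necessity is clear. For sufficiency, choose by induction $y$ in the first $n-1$ cosets. Then
\[y-t_n\in\bigcap_{i<n}(A_i+A_n)=\Big(\bigcap_{i<n}A_i\Big)+A_n,\]
so adding a suitable element of $\bigcap_{i<n}A_i$ to $y$ gives a common point.
\end{proof}

\begin{lemma}\label{L:neumann}
Fix subgroups $A_1,\dots,A_n$ of an abelian group, and let $C_i$ be a coset of $A_i$. Whether a given boolean combination of the $C_i$ is empty depends only on which of the intersections $C_E=\bigcap_{i\in E}C_i$, for $E\subseteq\{1,\dots,n\}$, are empty.
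\end{lemma}
\begin{proof}
Put $A_E=\bigcap_{i\in E}A_i$. It suffices to decide whether a non-empty $C_E$ is covered by the $C_i$ with $i\notin E$. By Neumann's lemma \cite{Ne} we may discard those $i$ for which $A_E\cap A_i$ has infinite index in $A_E$. Let $F$ be the set of the remaining $i\notin E$, and let $B=A_{E\cup F}$. For $F'\subseteq F$, the set $C_{E\cup F'}$ is either empty or a union of exactly $[A_{E\cup F'}:B]<\infty$ cosets of $B$. Inclusion--exclusion now gives the number of uncovered cosets of $B$ in $C_E$.
\end{proof}

\subsection{Dependence}
A formula $\varphi(x;z)$ is \emph{dependent} if, for every tuple $c$ and every indiscernible sequence $(e_i)_{i<\omega}$, the truth value of $\varphi(c;e_i)$ is eventually constant. A structure is dependent if all formulas are dependent in its theory. Dependent formulas are closed under boolean combinations. Dependence implies $\NTP$, and both properties pass to interpretable structures. See \cite{Si2} for background.

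\begin{fact}[\cite{GS}]\label{F:GS}
Every ordered abelian group is dependent.
\end{fact}

A binary relation $E$ on a linear order is \emph{monotone} if $x'\le x$, $E(x,y)$ and $y\le y'$ together imply $E(x',y')$.

\begin{fact}[{\cite[Section 4]{Si1}}]\label{F:simon}
A linear order expanded by any family of unary predicates and monotone relations is dp-minimal, and in particular dependent.
\end{fact}

An order automorphism $f$ is definable from the monotone relation $x\le f(y)$, so such maps may be added as well.

By a \emph{graph} we mean a non-empty set with a symmetric irreflexive relation. Every structure in a finite language is interpretable in a graph \cite[Section 5.5]{Ho}. In particular some graph interprets $(\mathbb N,+,\cdot)$, and so is not $\NTP$.

\section{Ordered modules that interpret all graphs}\label{S:wild}
In this section $R$ is an ordered ring that is not Pr\"ufer. An ordered module over a larger ordered ring is also an ordered $R$-module, so we may begin by enlarging $R$.

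\begin{lemma}\label{L:enlarge}
There are positive $a,b\in R$ and a local ordered ring $R'\supseteq R$ such that $R'$ is dense in its field of fractions $K'$, and neither $a/b$ nor $b/a$ lies in $R'$.
\end{lemma}
\begin{proof}
Choose a maximal ideal $P$ and positive $a,b\in R$ with $a/b,\,b/a\notin R_P$. Order $K'=K(T)$ so that $T>K$, and let
\[R'=\{f/g: f,g\in R[T],\ g(0)\notin P\}.\]
This ring is local. Evaluating at $T=0$ shows that $R'\cap K=R_P$, so $a/b,\,b/a\notin R'$. If $f,g\in R[T]$ and $g\ne0$, then $fT^n/(gT^n+1)\in R'$ for all $n\geq 1$. Its difference from $f/g$ is $f/(g(gT^n+1))$, which tends to $0$ in $K'$.
\end{proof}

\begin{notation}
Fix $a,b,R',K'$ as in the lemma, and let $\mathfrak m$ be the maximal ideal of $R'$. Put $\xi=a/b$ and $J=\{r\in R':r\xi\in R'\}$. Both $J$ and $\xi J$ are proper ideals of $R'$, so
\[J+\xi J\subseteq\mathfrak m.\tag{$\dagger$}\]
In particular $b\in J$ and $a=\xi b$ lie in $\mathfrak m$.
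\end{notation}

Let $G$ be a graph, and choose a linear order on its vertices. Introduce a symbol $u_i$ for each vertex $i$, and two symbols $y_e,w_e$ for each edge $e$. The \emph{block} of a vertex $i$ consists of the $y_e$ such that $i$ is the larger end of $e$, the $w_e$ such that $i$ is the smaller end of $e$, and $u_i$. Order each block linearly, with $u_i$ last. Let $\Lambda$ be the ordered sum of the blocks. Note that $w_e<y_e$ for every edge $e$.

Let $V$ be the $K'$-vector space with basis $\Lambda$. For $0\neq m\in V$, let $\ld(m)$ be the largest basis element occurring in $m$, and put $\ld(0)=-\infty$. Order $V$ by the sign of the coefficient of $\ld(m)$. Put $z_e=\xi y_e+w_e$ and
\[M=\bigoplus_iR'u_i\ \oplus\ \bigoplus_e\,(R'y_e\oplus R'z_e)\subseteq V.\]
We regard $M$ as an ordered $R$-module, and call the summands $R'u_i$ and $R'y_e\oplus R'z_e$ its \emph{components}. Different components involve disjoint subsets of $\Lambda$. Hence $\ld(m)$ is the maximum of $\ld$ over the components of $m$. Since $bw_e=bz_e-ay_e\in M$, every element of $\Lambda$ is $\ld(m)$ for some $m\in M$.

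\begin{lemma}\label{L:ld}
The order $\Lambda$ and the map $\ld:M\setminus\{0\}\to\Lambda$ are interpretable in $M$.
\end{lemma}
\begin{proof}
For $m\in M\setminus bM$, the function $\ld$ attains a least value $s(m)$ on $m+bM$. Indeed, one minimises separately in each of the finitely many components where $m$ is non-zero. Consider the definable set
\[C(m)=\{n\in M:|n|<|m'|\text{ for all }m'\in m+bM\}.\]

\begin{claim}
$C(m)=\{n\in M:\ld(n)<s(m)\}$.
\end{claim}
\begin{proof}[Proof of the claim]
Write $s=s(m)$, and choose $m'\in m+bM$ with $\ld(m')=s$. If $\ld(n)<s$ then $n\in C(m)$. If $\ld(n)>s$ then $|m'|<|n|$, so $n\notin C(m)$. Suppose that $\ld(n)=s$. As $r$ ranges over $R'$, the coefficient of $s$ in $m'+rbn$ ranges over a dense subset of $K'$. So $|m'+rbn|<|n|$ for some $r$, and again $n\notin C(m)$.
\end{proof}

Every element of $\Lambda$ has the form $s(m)$:
\begin{itemize}
\item $s(u_i)=u_i$, because $1\notin bR'$.
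\item $s(y_e)=y_e$, because the coefficient of $y_e$ in any element of $y_e+bM$ lies in $1+bR'+aR'\subseteq 1+\mathfrak m$.
\item $s(bw_e)=w_e$. Indeed $w_e=z_e-\xi y_e\notin M$, so every element of $bw_e+bM$ is non-zero in the component of $e$.
\end{itemize}
Thus $\Lambda$ is identified with the family of the sets $C(m)$, ordered by inclusion. The relation $\ld(n)<s$ is then definable, and hence so is $\ld$.
\end{proof}

For $s,t\in\Lambda$ consider the following uniformly definable subgroups of $M^2$:
\[A_{\le t}=\{(y,z):\ld(y)\le t\},\qquad B_{\le s}=\{(y,z):\ld(bz-ay)\le s\}.\]
Define $A_{<t}$ and $B_{<s}$ in the same way, with strict inequalities. For $s<t$, say that $s$ and $t$ are \emph{linked} if
\[A_{\le t}\cap B_{\le s}\not\subseteq A_{<t}+B_{<s}.\]

\begin{lemma}\label{L:link}
The linked pairs are exactly the pairs $w_e<y_e$, for $e$ an edge of $G$.
\end{lemma}
\begin{proof}
Each of the four groups is the direct sum of its intersections with the squares of the components. So the inclusion fails if and only if it fails in some component. In a component that does not involve $t$ we have $A_{\le t}=A_{<t}$. In one that does not involve $s$ we have $B_{\le s}=B_{<s}$. Hence a linked pair lies in a single component, and must be some $w_e<y_e$.

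Conversely, let $s=w_e$ and $t=y_e$, and work in the component of $e$. The pair $(y_e,z_e)$ lies in $A_{\le t}\cap B_{\le s}$. Suppose that it equals $(y',z')+(y'',z'')$, with the first summand in $A_{<t}$ and the second in $B_{<s}$. This means that $y'\in K'w_e$ and $z''=\xi y''$.

Write $y''=ry_e+r'z_e$ with $r,r'\in R'$. Since $\xi y''\in M$, both $r$ and $r'$ lie in $J$. Now expand $y_e=y'+y''$ in the basis $y_e,w_e$. The coefficient of $y_e$ gives $1=r+\xi r'$, contradicting $(\dagger)$.
\end{proof}

We can now prove the first part of Theorem \ref{I:main}:

\begin{theorem}\label{T:wild}
If the ordered ring $R$ is not Pr\"ufer, then every graph is interpretable in some ordered $R$-module. The interpretation uses no parameters, and its formulas do not depend on the graph.
\end{theorem}
\begin{proof}
By Lemmas \ref{L:ld} and \ref{L:link}, the set $U=\{u_i\}_i$ is interpretable: it consists of the elements of $\Lambda$ that belong to no linked pair. For $s\in\Lambda$, let $\mu(s)$ be the least element of $U$ that is $\geq s$. This is the last element of the block of $s$. Vertices $i<j$ are adjacent if and only if there are linked $s<t$ with $\mu(s)=u_i$ and $\mu(t)=u_j$.
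\end{proof}

\section{Ordered modules over Pr\"ufer rings}\label{S:qe}
Until the end of the proof of Theorem \ref{T:nip} we assume:
\[R\text{ is a bounded Pr\"ufer ring, and }1<3r_0<2\text{ for some }r_0\in R.\tag{$\star$}\]
Fix an ordered $R$-module $M$ and put $V=K\otimes_RM$. Let $\CI$ be the set of finitely generated $R$-submodules of $K$, including $0$. Let $\CS$ be the set of all convex subgroups of $V$, ordered by inclusion. As $R$ is bounded, every $H\in\CS$ is an $R$-submodule. Each $c\in K^\times$ induces an order automorphism $H\mapsto cH$ of $\CS$.

\subsection{Spines}
The following definitions adapt those of Schmitt and of Cluckers--Halupczok \cite{ClHa} for $R=\Zz$.

For $I\in\CI$ and $x\in V\setminus IM$, let $H_I(x)$ be the largest $H\in\CS$ such that $x\notin IM+H$. It exists, being the union of all such $H$. For $x\in IM$ put $H_I(x)=-\infty$, a new element below $\CS$ which is fixed by $K^\times$. For $H\in\CS$ put
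\[H^{[I]}=\bigcap_{H\subsetneq H'\in\CS}(IM+H'),\qquad H^+=H^{[0]},\]
where an empty intersection is $V$. Then
\[x\in IM+H\iff H_I(x)<H,\qquad x\in H^{[I]}\iff H_I(x)\le H.\]
In particular $H_I(x\pm x')\le\max\{H_I(x),H_I(x')\}$. If $H^+\neq H$, then $H^+$ is the successor of $H$ in $\CS$, the quotient $H^+/H$ is archimedean, and $H^{[I]}=IM+H^+$.

\begin{lemma}\label{L:dist}
\begin{enumerate}
\item If $P$ is a prime ideal and $I,J\in\CI$, then $sI\subseteq J$ or $sJ\subseteq I$ for some $s\in R\setminus P$.
\item The groups $IM$ $(I\in\CI)$ and the groups $H\in\CS$ generate a distributive lattice.
\item For fixed $H\in\CS$, the groups $IM+H$ and $H^{[I]}$ $(I\in\CI)$ generate a distributive lattice.
\item $H^{[I]}+H^{[J]}=H^{[I+J]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $R_P$-submodules of $K$ form a chain, and $I,J$ are finitely generated. This gives (1).

If $sI\subseteq J$, then $sIM\subseteq JM$ and $s(IM+H)\subseteq JM+H$ for every $H$. Hence also $sH^{[I]}\subseteq H^{[J]}$. So after localising at a maximal ideal, each of the families $(IM)_I$, $(IM+H)_I$ and $(H^{[I]})_I$ becomes a chain. The family $\CS$ is a chain already. Localisation commutes with finite sums and intersections, and equality of submodules can be tested locally. Thus (2) and (3) follow from Fact \ref{F:birkhoff}.

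For (4), the inclusion $\subseteq$ is clear. Given a maximal ideal $P$, we may assume that $sI\subseteq J$ with $s\notin P$. Then $s(I+J)\subseteq J$, so $sH^{[I+J]}\subseteq H^{[J]}$. Hence the two sides agree at $P$.
\end{proof}

\begin{definition}
For $I\in\CI$ let
\[\Sigma_I=\{H\in\CS:H^+\ne H\text{ and }IM\cap H^+\subseteq H\}.\]
For $J\subseteq I$ in $\CI$ we define unary predicates $D_{I,J}$ and $\Pos_I$ on $V$. Both are false on $IM$. If $H=H_I(x)\in\CS$, then:
\begin{itemize}
\item $D_{I,J}(x)$ holds if $x\in IM+H^{[J]}$;
\item $\Pos_I(x)$ holds if $H\in\Sigma_I$ and $x\in IM+w$ for some positive $w\in H^+$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item If $H_I(x')<H_I(x)$, then $H_I(x+x')=H_I(x)$, and $x+x'$ and $x$ satisfy the same predicates among $D_{I,J}$ and $\Pos_I$.
\item Let $H\in\CS$ and $Q=H^{[I]}/(IM+H)$. On $Q\setminus\{0\}$, the predicate $D_{I,J}$ defines the non-zero elements of a subgroup. The predicate $\Pos_I$ defines the positive cone of a group order if $H\in\Sigma_I$, and the empty set otherwise.
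\item For $c\in K^\times$ we have $H_{cI}(cx)=cH_I(x)$ and $D_{cI,cJ}(cx)\Leftrightarrow D_{I,J}(x)$. If $c>0$ then $\Pos_{cI}(cx)\Leftrightarrow\Pos_I(x)$. Moreover,
\[\Pos_I(-x)\iff H_I(x)\in\Sigma_I\wedge\neg\Pos_I(x).\]
\item $x=0$ if and only if $H_0(x)=-\infty$; $x>0$ if and only if $\Pos_0(x)$; and $x\in M$ if and only if $H_R(x)=-\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $J\subseteq I$ we have $IM+H\subseteq IM+H^{[J]}\subseteq H^{[I]}$. If $H\in\Sigma_I$, the natural map $H^+/H\to Q$ is an isomorphism, and $\Pos_I$ describes the order carried over by it. This gives (1) and (2). Parts (3) and (4) follow from (2) and the definitions.
\end{proof}

Let $\CV$ be the following structure with two sorts.
\begin{itemize}
\item The first sort is the $K$-vector space $V$, with the predicates $D_{I,J}$ and $\Pos_I$.
\item The second, the \emph{spine}, is the linear order $\CS\cup\{-\infty\}$, with the maps $H\mapsto cH$ and a predicate for \emph{every} subset.
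\item The sorts are connected by the maps $H_I$.
\end{itemize}
By Lemma \ref{L:basic}(4), the ordered module $M$ is definable in $\CV$. By Fact \ref{F:simon}, the spine on its own is dependent.

\begin{definition}
A formula is \emph{special} if it is a boolean combination of formulas
\[D_{I,J}(t),\qquad \Pos_I(t),\qquad \theta(H_{I_1}(t_1),\dots,H_{I_n}(t_n),\bar\beta).\]
Here $t,t_1,\dots,t_n$ are $K$-linear terms, $\bar\beta$ are spine variables, and $\theta$ is any formula in the language of the spine. A relation on $\CV$ is special if a special formula defines it.
\end{definition}

Atomic formulas define special relations. Passing to disjunctive normal form shows that special relations are closed under quantification over the spine. We will also use the following observation.

\begin{remark}
Let $\Xi(\bar x,\beta)$ be a relation, where $\beta$ is a single spine variable. Suppose that there are finitely many special formulas such that, for each fixed value of $\beta$, the truth value of $\Xi$ is a function of their truth values. Then $\Xi$ is special. Indeed, for each of the finitely many assignments of truth values, the set of $\beta$ for which this function returns ``true'' is named by a predicate.
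\end{remark}

\subsection{The reduct without the order}
We first eliminate a quantifier at a single point of the spine.

A \emph{system} $\Phi(y,\bar x,\beta)$ is a finite conjunction of formulas, indexed by $k$, each of one of the forms
\[H_{I_k}(y-t_k)<\beta\qquad\text{or}\qquad H_{I_k}(y-t_k)=\beta\ \wedge\ \psi_k(y-t_k).\]
We call $k$ \emph{lower} in the first case and \emph{exact} in the second. Here $t_k$ is a linear term in $\bar x$. The formula $\psi_k$ is a conjunction of predicates $D_{I_k,J}$ and their negations, together with exactly one \emph{sign literal}, either $\Pos_{I_k}$ or $\neg\Pos_{I_k}$. Let $\Phi^\circ$ be obtained from $\Phi$ by deleting the sign literals. In the next two propositions $\beta$ ranges over $\CS$.

\begin{proposition}\label{P:reduct}
For every system $\Phi$, the relation $\exists y\,\Phi^\circ(y,\bar x,\beta)$ is special.
\end{proposition}
\begin{proof}
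Write $H$ for the value of $\beta$. The formula $\Phi^\circ$ is a boolean combination of conditions $y\in t+A$, where $A$ has one of the forms
\[IM+H\qquad\text{or}\qquad IM+H^{[J]}\quad(J\subseteq I).\]
For fixed $H$ these groups lie in a distributive lattice, by Lemma \ref{L:dist}(3). By Lemmas \ref{L:crt} and \ref{L:neumann}, for fixed $H$ the solvability of $\Phi^\circ$ is a function of the truth values of the finitely many conditions $t-t'\in A+A'$.

By Lemma \ref{L:dist}(4), each $A+A'$ again has one of the two displayed forms, with ideals that do not depend on $H$. Membership in such a group is special: $x\in IM+H$ means $H_I(x)<H$, and
\[x\in IM+H^{[J]}\iff H_I(x)<H\ \vee\ \big(H_I(x)=H\wedge D_{I,J}(x)\big).\]
The remark above concludes the proof.
\end{proof}

\subsection{Restoring the order}
\begin{proposition}\label{P:order}
For every system $\Phi$, the relation $\exists y\,\Phi(y,\bar x,\beta)$ is special.
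\end{proposition}
\begin{proof}
Consider the special formulas
\[\chi_{kl}:\qquad H_{I_k+I_l}(t_k-t_l)=\beta\ \wedge\ \Pos_{I_k+I_l}(t_k-t_l).\]
Fix a value $H$ of $\beta$. By Proposition \ref{P:reduct} and the remark, it suffices to show that the solvability of $\Phi$ is a function of the solvability of $\Phi^\circ$ and the truth values of the $\chi_{kl}$.

If $k$ is exact and $H\notin\Sigma_{I_k}$, then the sign literal of $k$ is either contradictory or redundant. This settles the case $H^+=H$. So assume that $H^+\ne H$, that no sign literal is contradictory in this way, and that $\Phi^\circ$ has a solution $y_0$.

Since $IM+H^{[J]}=IM+H^+$ for all $J\subseteq I$, every $D_{I,J}$ holds at every $x$ with $H_I(x)=H$. As $\Phi^\circ$ is solvable, no negated $D_{I_k,J}$ occurs in it, and these predicates may be ignored.

\begin{claim}
If $\Phi$ has a solution, then it has one in $y_0+H^+$.
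\end{claim}
\begin{proof}[Proof of the claim]
For any solution $y$, Lemma \ref{L:dist}(2) gives
\[y-y_0\in\bigcap_k(I_kM+H^+)=\Big(\bigcap_kI_kM\Big)+H^+.\]
Adding an element of $\bigcap_kI_kM$ to $y$ does not affect any conjunct of $\Phi$.
\end{proof}

Let $L=H^+/H$, and let $L_k$ be the image of $I_kM\cap H^+$ in $L$. Thus $H\in\Sigma_{I_k}$ if and only if $L_k=0$. Choose $w_k\in H^+$ with $t_k-y_0\in I_kM+w_k$, and let $d_k\in L$ be the class of $w_k$. For $w\in H^+$ with class $\ell\in L$, the element $y_0+w$ solves $\Phi$ if and only if:
\begin{itemize}
\item[(a)] $\ell\in d_k+L_k$ for every lower $k$;
\item[(b)] $\ell\notin d_k+L_k$ for every exact $k$ with $L_k\ne0$;
\item[(c)] for every exact $k$ with $L_k=0$, we have $\ell>d_k$ if the sign literal is $\Pos_{I_k}$, and $\ell<d_k$ otherwise.
\end{itemize}
Since $y_0$ solves $\Phi^\circ$, the element $\ell=0$ satisfies (a) and (b).

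Suppose that $L_k=L_l=0$. By distributivity,
\[(I_k+I_l)M\cap H^+=(I_kM\cap H^+)+(I_lM\cap H^+)\subseteq H,\]
so $H\in\Sigma_{I_k+I_l}$. Also $t_k-t_l\in(I_k+I_l)M+(w_k-w_l)$. Hence $d_k>d_l$ if and only if $\chi_{kl}$ holds. It is therefore enough to decide solvability from the order relations among the $d_k$ with $L_k=0$. There are two cases, and which one holds depends only on $H$.

\underline{Case 1:} $L_j=0$ for some lower $j$. Then (a) forces $\ell=d_j$. So $d_j=0$, and this value satisfies (a) and (b). Thus $\Phi$ is solvable if and only if $\ell=d_j$ satisfies (c).

\underline{Case 2:} $L_k\neq0$ for every lower $k$. Let $B$ be the intersection of all the non-zero $L_k$, with $B=L$ if there are none. Every $\ell\in B$ satisfies (a) and (b), because $0$ does.

\begin{claim}
$B$ is a dense subgroup of $L$, and has no least positive element.
\end{claim}
\begin{proof}[Proof of the claim]
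As $R$ is bounded, its infinitesimals form a prime ideal $\mathfrak p$. If $s\in R\setminus\mathfrak p$, then $n|s|\geq1$ for some $n$, so multiplication by $s$ is injective on $L$.

Suppose that some $L_k$ is non-zero. By Lemma \ref{L:dist}(1) there are $s\notin\mathfrak p$ and an index $k$ with $L_k\neq 0$ such that $sI_k\subseteq I_l$ whenever $L_l\neq0$. Then $0\ne sL_k\subseteq B$. So in all cases $B$ is a non-zero $R$-submodule of $L$.

Embed $L$ in $\Rr$, and take $0<b\in B$. With $r_0$ as in $(\star)$, we have $r_0^nb\in B$ and $0<r_0^nb\le(2/3)^nb$ for all $n$. Hence $B$ is dense in $\Rr$.
\end{proof}

By the claim, $\Phi$ is solvable if and only if $d_k<d_l$ whenever (c) requires both $\ell>d_k$ and $\ell<d_l$. This finishes the proof.
\end{proof}

Distributivity also shows that different points of the spine do not interact. This is what fails for the modules of Section \ref{S:wild}.

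\begin{theorem}\label{T:qe}
Every formula is equivalent in $\CV$ to a special formula.
\end{theorem}
\begin{proof}
It remains to eliminate a quantifier $\exists y$ over $V$ from a special formula. By Lemma \ref{L:basic}(3), we may assume that every term involving $y$ has the form $y-t$, with $t$ a term in the other variables $\bar x$.

Pass to disjunctive normal form, and introduce existentially quantified spine variables $\beta_k$ for the values $H_{I_k}(y-t_k)$. We are reduced to showing that
\[\exists y\ \bigwedge_{k=1}^n\big(H_{I_k}(y-t_k)=\beta_k\wedge\psi_k(y-t_k)\big)\tag{$*$}\]
is special, where the $\psi_k$ are as in the definition of a system. Splitting into cases, we may fix the order type of $(-\infty,\beta_1,\dots,\beta_n)$.

Let $Z_k$ be the set defined by the $k$-th conjunct. Put $A_k=I_kM+\beta_k$, where $-\infty$ is read as the zero group. By Lemma \ref{L:basic}(1), $Z_k$ is a union of cosets of $A_k$. For each $\beta$ among the $\beta_k$, consider the condition
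\[\exists y\ \Big(\bigwedge_{\beta_k=\beta}y\in Z_k\ \wedge\bigwedge_{\beta_l<\beta}H_{I_l}(y-t_l)<\beta\Big).\tag{$*_\beta$}\]
For $\beta\in\CS$ this is special by Proposition \ref{P:order}. For $\beta=-\infty$, each $Z_k$ involved is either empty or equal to $t_k+I_kM$, depending only on $\psi_k$. In the latter case, Lemma \ref{L:crt} reduces $(*_\beta)$ to the conditions $H_{I_k+I_l}(t_k-t_l)=-\infty$.

\begin{claim}
$(*)$ is equivalent to the conjunction of the conditions $(*_\beta)$.
\end{claim}
\begin{proof}[Proof of the claim]
A witness for $(*)$ is a witness for each $(*_\beta)$. Conversely, choose witnesses $y_\beta$, and consider the cosets $y_{\beta_k}+A_k\subseteq Z_k$. Two of them with $\beta_k=\beta_l$ clearly meet. If $\beta_l<\beta_k$, then both $y_{\beta_k}$ and $y_{\beta_l}$ lie in $t_l+I_lM+\beta_k$, so
\[y_{\beta_k}-y_{\beta_l}\in I_lM+\beta_k\subseteq A_k+A_l.\]
By Lemmas \ref{L:dist}(2) and \ref{L:crt}, all these cosets have a common point, and it witnesses $(*)$.
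\end{proof}
The theorem follows.
\end{proof}

We now deduce dependence, by the usual analysis of a valuation along an indiscernible sequence (compare \cite{GS} and \cite[Appendix A]{Si2}).

\begin{theorem}\label{T:nip}
If $R$ satisfies $(\star)$, then $\CV$ is dependent. In particular, every ordered $R$-module is dependent.
\end{theorem}
\begin{proof}
Work in a saturated elementary extension of $\CV$. The ultrametric inequality and Lemma \ref{L:basic}(1),(2) are first order, so they remain valid there. Let $c$ be a tuple and $(e_i)_{i<\omega}$ an indiscernible sequence, and extend the latter to an indiscernible sequence $(e_i)_{i\le\omega}$.

The value of a linear term at $(c,e_i)$ has the form $a-b_i$, where $a$ is a linear term in $c$ and $b_i$ is a fixed linear term evaluated at $e_i$. Fix $I\in\CI$ and write $h=H_I$.

\begin{claim}
The truth values of $D_{I,J}(a-b_i)$ and $\Pos_I(a-b_i)$ are eventually constant as $i\to\omega$. Moreover, $h(a-b_i)$ is eventually constant, or eventually equal to $h(b_0-b_i)$, or eventually equal to $h(b_\omega-b_i)$.
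\end{claim}
\begin{proof}[Proof of the claim]
Put $\delta_{ij}=h(b_i-b_j)$ for $i<j$. We use indiscernibility and the ultrametric inequality.

If $\delta_{01}>\delta_{12}$, then $\delta_{i\omega}$ is strictly decreasing in $i$, and we set $k=\omega$. If $\delta_{01}<\delta_{12}$, then $\delta_{0i}$ is strictly increasing, and we set $k=0$. In both cases $h(b_k-b_i)$ is eventually above $h(a-b_k)$ or eventually below it. Apply Lemma \ref{L:basic}(1) to
\[a-b_i=(a-b_k)+(b_k-b_i).\]
The value of $h$ and the predicates at $a-b_i$ eventually agree with those at $b_k-b_i$, or eventually agree with those at $a-b_k$. The claim follows in these cases, since $(b_k-b_i)_{0<i<\omega}$ is indiscernible.

If $\delta_{01}=\delta_{12}$, then all $\delta_{ij}$ with $i<j<\omega$ have the same value $\delta$. If $h(a-b_0)>\delta$, Lemma \ref{L:basic}(1) applies again. Otherwise $h(a-b_i)=\delta$ for all but at most one $i$. If $\delta=-\infty$, the predicates are false at these elements. So assume $\delta\neq-\infty$, and consider the images of the $a-b_i$ in the group
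\[Q=\{x:h(x)\le\delta\}/\{x:h(x)<\delta\}.\]
They are distinct, and their differences are the images of the $b_j-b_i$. By indiscernibility, they are either all congruent or pairwise incongruent modulo the subgroup given by $D_{I,J}$. So $D_{I,J}(a-b_i)$ is eventually constant. If $\Pos_I$ orders $Q$, they form a monotone sequence, so their sign is eventually constant. If it does not, then $\Pos_I$ is false on $Q$.
\end{proof}

The claim shows that the formulas $D_{I,J}(t)$ and $\Pos_I(t)$ are dependent. Now consider a formula $\theta(H_{I_1}(t_1),\dots,H_{I_n}(t_n),\bar\beta)$. By the claim, its truth value at $(c,e_i)$ is eventually that of $\theta(\bar\gamma,\bar\gamma_i)$, where $\bar\gamma$ is a fixed tuple from the spine and $\bar\gamma_i$ is a fixed definable function of $(e_0,e_i,e_\omega)$. The sequence $(\bar\gamma_i)_{0<i<\omega}$ is indiscernible and the spine is dependent, so this truth value is eventually constant. By Theorem \ref{T:qe}, all formulas are dependent.
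\end{proof}

The following contains the second part of Theorem \ref{I:main}:

\begin{corollary}\label{C:main}
Let $R$ be a subring of $\Rr$ or a bounded ordered $\Qq$-algebra. The following are equivalent:
\begin{enumerate}
\item $R$ is a Pr\"ufer domain;
\item every ordered $R$-module is dependent;
\item every ordered $R$-module is $\NTP$;
\item some graph is not interpretable in any ordered $R$-module.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)\Rightarrow(2)$ For $R=\Zz$ this is Fact \ref{F:GS}. Any other subring of $\Rr$ is dense in $\Rr$, and a $\Qq$-algebra contains $1/2$. So $(\star)$ holds, and Theorem \ref{T:nip} applies.

$(2)\Rightarrow(3)$ Dependent theories are $\NTP$.

$(3)\Rightarrow(4)$ Take a graph that interprets arithmetic.

$(4)\Rightarrow(1)$ This is Theorem \ref{T:wild}.
\end{proof}

Theorem \ref{T:nip} also covers many unbounded rings:

\begin{corollary}\label{C:overring}
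Suppose that an ordered ring $R$ has a subring $R_0$ which satisfies $(\star)$ and has the same field of fractions as $R$. Then every ordered $R$-module is dependent.
\end{corollary}
\begin{proof}
Multiplication by $a/b\in R$, with $a,b\in R_0$, is defined in the underlying ordered $R_0$-module by the formula $by=ax$.
\end{proof}

\section{Valued difference fields}\label{S:fields}
An ordered abelian group with an automorphism $\sigma$ is \emph{multiplicative} \cite{Pal} if it is an ordered $\Zz[\rho,\rho^{-1}]$-module, for some positive element $\rho$ of an ordered field, with $\sigma$ acting as $\rho$. The isometric case is $\rho=1$, and the contractive case is $\rho>\mathbb N$.

\begin{proof}[Proof of Theorem \ref{I:diff}]
(1) If $\rho$ is transcendental, then $R$ is a ring of Laurent polynomials over $\Zz$. In its localisation at the maximal ideal $(2,\rho-1)$, neither of $2$ and $\rho-1$ divides the other. So $R$ is not Pr\"ufer, and Theorem \ref{T:wild} applies.

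If $\rho$ is algebraic, then $R$ embeds in $\Rr$ as an ordered ring, and is noetherian of dimension $1$. Hence it is Pr\"ufer if and only if it is integrally closed. Now apply Corollary \ref{C:main} and Theorem \ref{T:wild}.

(2) A divisible ordered $R$-module is an ordered $\Qq[\rho,\rho^{-1}]$-module. Replacing $\rho$ by $\rho^{-1}$ if necessary, assume that $\rho\le1$. Then $\Qq[\rho]$ is a bounded principal ideal domain containing $1/2$, so Corollary \ref{C:overring} applies with $R_0=\Qq[\rho]$.
\end{proof}

\begin{example}
For $\rho=(1+\sqrt5)/2$, all ordered $\Zz[\rho,\rho^{-1}]$-modules are dependent. For $\rho=2+\sqrt5$ the ring is $\Zz[\sqrt5]$, and some of its ordered modules interpret arithmetic.
\end{example}

A \emph{valued difference field} is a valued field with an automorphism preserving the valuation ring. It is \emph{contractive} if the induced automorphism of the value group is. We refer to \cite{Az,CH} for the definition of $\sigma$-henselianity.

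\begin{fact}[\cite{CH}]\label{F:CH}
A contractive $\sigma$-henselian valued difference field of equicharacteristic $0$ is $\NTP$, provided that its residue difference field and its value group, as an ordered difference group, are both $\NTP$.
\end{fact}

\begin{corollary}
\begin{enumerate}
\item Let $F$ be a contractive $\sigma$-henselian valued difference field of equicharacteristic $0$ whose value group is divisible (for instance, $F$ algebraically closed). Then $F$ is $\NTP$ if and only if its residue difference field is.
\item There is a contractive $\sigma$-henselian valued difference field of equicharacteristic $0$ which interprets arithmetic, although its residue difference field has a simple theory.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Example \ref{E:contractive} and Theorem \ref{I:diff}(2), the value group is dependent as an ordered difference group. One implication is then Fact \ref{F:CH}. The other holds because the residue difference field is interpretable in $F$.

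(2) By Example \ref{E:contractive} and Theorem \ref{I:diff}(1), there is an ordered abelian group $\Gamma$ with a contractive automorphism such that $(\Gamma,\sigma)$ interprets arithmetic. Let $k$ be an existentially closed difference field of characteristic $0$. Its theory is simple \cite{ChHr}. Equip the Hahn field $k((t^\Gamma))$ with the automorphism
\[\sum a_\gamma t^\gamma\longmapsto\sum\sigma(a_\gamma)t^{\sigma(\gamma)}.\]
This field is maximally complete, and non-trivial linear difference equations are solvable in its residue field. Hence it is $\sigma$-henselian \cite{Az}. It interprets $(\Gamma,\sigma)$.
\end{proof}

We close with the cases that our results leave open. By Theorem \ref{T:wild}, only Pr\"ufer rings remain, and they are of two kinds. The first consists of the bounded Pr\"ufer rings other than $\Zz$ in which every element is infinitely close to an integer. For these, the group $B$ in the proof of Proposition \ref{P:order} may be discrete. The second consists of the unbounded Pr\"ufer rings not covered by Corollary \ref{C:overring}, such as $\Qq[\sigma]$ with $\sigma>\Qq$. For these, convex subgroups need not be submodules, so the localisation argument of Lemma \ref{L:dist} is not available. By Theorem \ref{I:diff}, neither kind arises for multiplicative valued difference fields.

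\end{document}
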